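\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Uniform asymptotic expansions for the density and the upper tail of the
exponential functional of an arbitrary subordinator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact behavior of the tail and the density of the exponential functional of a
subordinator at the right end of its support. Drift and killing are allowed, and nothing is
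assumed on the L\'evy measure. The equivalents obtained by Haas and by Minchev and Savov under a
positive increase condition turn out to hold if and only if the drift is zero or the L\'evy
measure is infinite. In the remaining case they hold after multiplication by an explicit
constant. In the first case we also give expansions to every order, for the tail and all its
derivatives, with error bounds whose constants do not depend on the subordinator. Last, we obtain
universal two-sided estimates of the tail beyond the mean, and complete the description of the
Yaglom limits of non-increasing self-similar Markov processes.
\end{abstract}

\section{Introduction}

Let $\xi$ be a subordinator issued from $0$, possibly killed (that is, sent to $+\infty$) at an
independent exponential time, and consider its exponential functional
$$
I:=\int_0^\infty \exp(-\xi_r)\,\dd r .
$$
Through Lamperti's representation \cite{Lamp72}, $I$ is the lifetime of a non-increasing
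self-similar Markov process, and its upper tail is the survival probability of that process. The
surveys \cite{BY05,MS25} describe the theory and its applications.

\medskip

The logarithm of $\PP(I>t)$ was estimated by Rivero \cite{Riv03} under regular variation, and by
Haas and Rivero \cite{HR12} under a weaker condition, called positive increase and recalled in
\eqref{H} below. Maulik and Zwart \cite{MZ06} found exact equivalents for some compound Poisson
processes. The sharpest general results we know of were obtained independently by Minchev and
Savov \cite{MS23} and by Haas \cite{H21}. Both papers give an exact equivalent of the density of
$I$ for drift-free subordinators satisfying \eqref{H}. The former identifies the multiplicative
constant and treats killing and all the derivatives; the latter has the better rate of
convergence. Both proofs depend on \eqref{H}, and Minchev and Savov suggest, in the remark
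following their main theorem, that this condition might be necessary.

\medskip

We show that it is not, and we treat all subordinators. The accuracy of the approximation is
governed by a single explicit increasing function $N(t)$: the relative error is at most $C/N(t)$
for an absolute constant $C$, and it has a full expansion in powers of $1/N(t)$. The function $N$
tends to infinity unless the drift is positive and the L\'evy measure is finite, and we also
obtain the exact equivalents in that case.

\bigskip

\textbf{Examples and applications.} We work out a drift-free example where \eqref{H} fails, which
shows that the rate $1/N(t)$ cannot be improved, and the Gamma and stable subordinators with a
drift. We then remove the conditions on the L\'evy measure from the Yaglom limit theorems of
\cite{HR12} for non-increasing self-similar Markov processes.

\bigskip

\textbf{Organization of the paper.} The results and examples are in Section \ref{sec:results}.
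Section \ref{sec:prelim} contains the two inequalities which replace \eqref{H}. The expansions are
proved in Section \ref{sec:proof}. Section \ref{sec:bounded} deals with bounded values of $N$, and
Section \ref{sec:ssMp} with self-similar Markov processes.

\section{Main results and applications}\label{sec:results}

\subsection{Background and notation}

Let $q\ge0$ be the killing rate of $\xi$, $d\ge0$ its drift and $\Pi$ its L\'evy measure. Its
Laplace exponent is
$$
\phi(z):=q+dz+\int_0^\infty(1-e^{-zv})\,\Pi(\dd v),\qquad \re z\ge0 .
$$
Our only standing assumption is that $q+\Pi(0,\infty)>0$; otherwise $I$ is deterministic. With the
convention $1/0=\infty$, set
$$
t_*:=\frac1d,\qquad b:=\frac{q+\Pi(0,\infty)}{d}\in(0,\infty].
$$
Thus $I\le t_*$, and \emph{$b=\infty$ if and only if $d=0$ or $\Pi$ is infinite}.

We use two classical facts, due to Carmona, Petit and Yor \cite{CPY97} and Pardo, Rivero and van
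Schaik \cite{PRvS13}; see \cite[Section 2.1]{HR12} for this formulation. First, the positive
moments of $I$ are finite and
\begin{equation}\label{eq:rec}
\EE[I^x]=\frac{x}{\phi(x)}\,\EE[I^{x-1}],\qquad x\ge1 .
\end{equation}
In particular $m:=\EE[I]=1/\phi(1)$. Second, $I$ has a density $k$, which solves
\begin{equation}\label{eq:k}
(1-dt)\,k(t)=\int_t^{t_*}\big(q+\Pi(\ln(y/t),\infty)\big)k(y)\,\dd y,\qquad 0<t<t_* .
\end{equation}
We always take the version of $k$ which is continuous on $(0,t_*)$. It is provided by \eqref{eq:k}
when $b<\infty$, and by Proposition \ref{prop:inv} below when $b=\infty$. We write
$T(t):=\PP(I>t)$.

The map $x\mapsto x/\phi(x)$ is an increasing bijection from $(0,\infty)$ onto an interval
$(x_\psi,t_*)$. As in \cite{H21}, its inverse is denoted by $\psi$; note that $\psi(m)=1$. Put
$g(x):=\ln(x/\phi(x))$ and, for $t\in(x_\psi,t_*)$,
\begin{equation}\label{eq:E}
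\cE(t):=\mathrm c_I\,\frac{t(\psi'(t))^{1/2}}{\psi(t)}
\exp\left(-\int_m^t\frac{\psi(r)}{r}\,\dd r\right),
\end{equation}
where, $\{u\}$ being the fractional part of $u$,
$$
\mathrm c_I:=\frac1{\sqrt{2\pi m}}\exp\left(\frac12\int_1^\infty\{u\}(1-\{u\})\,g''(u)\,\dd u\right).
$$

The positive increase condition reads
\begin{equation}\label{H}\tag{$\mathbf H$}
\limsup_{x\to\infty}\frac{x\phi'(x)}{\phi(x)}<1 ,
\end{equation}
and it forces $d=0$. Under \eqref{H}, the following is known as $t\to\infty$.
\begin{itemize}
\item When $q=0$, Haas \cite[Theorem 1]{H21} proves that $T(t)$ and $tk(t)/\psi(t)$ are equal to
$\cE(t)(1+O(1/\psi(t)))$, without identifying $\mathrm c_I$. She points out that her iteration
could be continued to produce further terms.
\item Minchev and Savov \cite[Theorem 3.1]{MS23} prove that
$(-1)^nk^{(n)}(t)\sim(\psi(t)/t)^{n+1}\cE(t)$ for every $n\ge0$, and identify
$\mathrm c_I$.\footnote{The factor $1/2$ in front of the integral defining $\mathrm c_I$ is
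present in their Stirling formula, but not in the constant displayed in the arXiv version of
\cite{MS23}. The case $\phi\equiv q$, where $I$ is exponential, confirms that it is needed.}
\end{itemize}
When $d>0$, Haas and Rivero \cite[Theorems 1.4 and 1.5]{HR12} show that $I$ is in the Weibull
domain of attraction if $\Pi$ is finite, and in the Gumbel domain of attraction if
\begin{equation}\label{eq:HR}
0<\liminf_{x\downarrow0}\frac{x\Pi(x,\infty)}{\int_0^x\Pi(u,\infty)\dd u}
\le\limsup_{x\downarrow0}\frac{x\Pi(x,\infty)}{\int_0^x\Pi(u,\infty)\dd u}<1 .
\end{equation}

\medskip

\textbf{Notation.} We write $A\lesssim B$ when $A\le CB$ for a constant $C$ which may depend on
the integer parameters in play (orders of derivation or of expansion), but \emph{not on the
subordinator nor on any other variable}. The relation $f_1\propto f_2$ means that $f_1/f_2$ has a
limit in $(0,\infty)$.

\subsection{Main results}

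The relevant large parameter is not $\psi(t)$ but
\begin{equation}\label{eq:N}
N(t):=\frac{\psi(t)^2}{t\psi'(t)}
=\psi(t)\left(1-\frac{\psi(t)\phi'(\psi(t))}{\phi(\psi(t))}\right),\qquad t\in(x_\psi,t_*).
\end{equation}
We will see in Lemma \ref{lem:basic} that $N(t)$ increases to $b$ as $t\uparrow t_*$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every subordinator and every $t\in(x_\psi,t_*)$
with $N(t)\ge2$,
$$
\left|\frac{\PP(I>t)}{\cE(t)}-1\right|\le\frac{C}{N(t)}
\qquad\text{and}\qquad
\left|\frac{t\,k(t)}{\psi(t)\cE(t)}-1\right|\le\frac{C}{N(t)} .
$$
In particular, if $d=0$ or $\Pi$ is infinite, then as $t\uparrow t_*$
$$
\PP(I>t)\sim\cE(t)\qquad\text{and}\qquad
k(t)\sim\mathrm c_I\,(\psi'(t))^{1/2}\exp\left(-\int_m^t\frac{\psi(r)}r\,\dd r\right).
$$
\end{theorem}

By \eqref{eq:N}, condition \eqref{H} says exactly that $N(t)/\psi(t)$ stays away from $0$ as
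$t\uparrow t_*$. So Theorem \ref{thm:main} contains \cite[Theorem 1]{H21}, including its error
term.

\medskip

Theorem \ref{thm:main} is the first order of a complete expansion. To state it, set for
$\lambda=\psi(t)$
\begin{equation}\label{eq:rho}
\eps:=\lambda g'(\lambda),\qquad
\rho_j:=\frac{\lambda^{j-2}g^{(j-1)}(\lambda)}{g'(\lambda)}\quad(j\ge2).
\end{equation}
Let $B_0=1,\ B_1=1/2,\ B_2=1/6,\dots$ be the Bernoulli numbers. For $n\ge0$, define polynomials
$Q_{n,j}$ by the identity of formal power series in $\zeta$
\begin{equation}\label{eq:Q}
\sum_{j\ge0}Q_{n,j}(s)\zeta^j=
\frac{\prod_{p=0}^{n-1}(1+\zeta s+p\eps\zeta^2)}{1+\zeta s}\,
\exp\Bigg(\sum_{\substack{p,l\ge0\\2p+l\ge3}}
\frac{B_p\,\eps^p\rho_{p+l}}{p!\,l!}\,s^l\zeta^{2p+l-2}\Bigg),
\end{equation}
and let $a_{n,j}(t):=\EE[Q_{n,2j}(iZ)]$, where $Z$ is a standard Gaussian variable. Then $a_{n,j}$
is a universal polynomial, with rational coefficients, in $\eps,\rho_3,\dots,\rho_{2j+2}$. The
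first ones are
\begin{equation}\label{eq:a1}
a_{n,0}=1,\qquad
a_{n,1}=\frac{3\rho_4-5\rho_3^2-\eps^2}{24}+\frac{n-1}2\big(1+\rho_3-(n-1)(1-\eps)\big).
\end{equation}

\begin{theorem}\label{thm:exp}
For all integers $n\ge0$ and $J\ge1$ there is a constant $C_{n,J}$ with the following property.
For every subordinator and every $t\in(x_\psi,t_*)$ with $N(t)\ge n+1$, the tail $T$ is of class
$\mathcal C^n$ on $(0,\infty)$, $|a_{n,j}(t)|\le C_{n,J}$ for $j<J$, and
$$
\left|\frac{(-1)^nT^{(n)}(t)}{(\psi(t)/t)^n\,\cE(t)}-\sum_{j=0}^{J-1}\frac{a_{n,j}(t)}{N(t)^j}\right|
\le\frac{C_{n,J}}{N(t)^J}.
$$
\end{theorem}

The last theorem covers the situations where $N(t)$ is not large.

\begin{theorem}\label{thm:bounded}
\begin{enumerate}
\item[\emph{(i)}] If $d>0$ and $\Pi$ is finite, then
$$
\lim_{t\uparrow t_*}\frac{\PP(I>t)}{\cE(t)}=\lim_{t\uparrow t_*}\frac{t\,k(t)}{\psi(t)\cE(t)}
=\frac{\sqrt{2\pi b}\;b^be^{-b}}{\Gamma(b+1)} .
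$$
\item[\emph{(ii)}] There is an absolute constant $C$ such that, for every subordinator and every
$t\in[m,t_*)$,
$$
\frac1C\le\PP(I>t)\left(\frac{m(1+N(t))}{t}\right)^{1/2}
\exp\left(\int_m^t\frac{\psi(r)}r\,\dd r\right)\le C .
$$
\end{enumerate}
\end{theorem}

Part (i) makes explicit the regular variation of the tail established in \cite{HR12}. The limit
is strictly smaller than $1$, so the condition ``$d=0$ or $\Pi$ infinite'' is necessary and
sufficient for $\PP(I>t)\sim\cE(t)$. Theorems \ref{thm:main} and \ref{thm:bounded} also show that,
for \emph{every} subordinator,
\begin{equation}\label{eq:hazard}
\PP(I>t)\propto\cE(t)\qquad\text{and}\qquad\frac{k(t)}{\PP(I>t)}\sim\frac{\psi(t)}t
\qquad\text{as }t\uparrow t_* .
\end{equation}

The general scheme of the proof of Theorem \ref{thm:exp} is that of Minchev and Savov
\cite{MS23}. The Mellin transform of $I$ is inverted along the vertical line through $\psi(t)$,
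with the help of the Stirling formula for Bernstein-gamma functions \cite{PS18,BS21}, which
expresses its decay in terms of the argument of $z/\phi(z)$. The new ingredient is Proposition
\ref{prop:key}. It shows that the phase, once divided by $N(t)$, obeys a local and a global bound
which are the same for all subordinators.

\subsection{Some examples of applications}

\textbf{A drift-free subordinator without positive increase.} Let $\phi(x)=x/(1+\ln(1+x))$. This
is a Bernstein function, because $1+\ln(1+x)$ is a complete Bernstein function
\cite[Proposition 7.1]{SSV}. Here $q=d=0$ and $x\phi'(x)/\phi(x)\to1$. We have $\psi(t)=e^{t-1}-1$
and $N(t)\sim e^{t-1}/t$, so that
$$
\PP(I>t)\underset{t\to\infty}\propto t^2\exp\left(-\frac t2-\int_1^t\frac{e^{r-1}}r\,\dd r\right).
$$
From $g'(x)=1/((1+x)(1+\ln(1+x)))$ we get $(\eps,\rho_3,\rho_4)\to(0,-1,2)$. Theorem
\ref{thm:exp} and \eqref{eq:a1} then give
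$$
\frac{\PP(I>t)}{\cE(t)}-1\sim-\frac{11}{24N(t)},\qquad
\frac{t\,k(t)}{\psi(t)\cE(t)}-1\sim\frac1{24N(t)} .
$$
The rate of Theorem \ref{thm:main} is therefore attained. The error is not $O(1/\psi(t))$ here,
so the rate of \cite{H21}, unlike the equivalents, can fail without \eqref{H}.

\bigskip

\textbf{Gamma subordinator with a drift.} Let $\phi(x)=x+\ln(1+x)$, for which both \eqref{H} and
\eqref{eq:HR} fail. Write $\beta=\ln\psi(t)$. Then $N(t)\sim\beta$ as $t\uparrow1$, and since
$ug'(u)=(\ln u-1)/u+O(u^{-2}\ln^2u)$,
$$
\int_m^t\frac{\psi(r)}r\,\dd r=\int_1^{\psi(t)}ug'(u)\,\dd u=\frac{\beta^2}2-\beta+\text{constant}+o(1).
$$
With $L:=-\ln(1-t)$, the definition of $\psi$ gives $L=\beta-\ln\beta+O(\beta e^{-\beta})$, hence
$\beta=L+\ln L+(\ln L)/L+o(1/L)$. By Theorem \ref{thm:main},
$$
\PP(I>t)\underset{t\uparrow1}\propto L^{-1/2}\exp\left(-\frac12(L+\ln L)^2+L\right).
$$

\bigskip

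\textbf{Stable subordinators with a drift.} If $\phi(x)=x+x^\alpha$ with $\alpha\in(0,1)$, then
$\psi(t)=(t/(1-t))^{1/(1-\alpha)}$ and
$$
k(t)\underset{t\uparrow1}\propto(1-t)^{-\frac{2-\alpha}{2(1-\alpha)}}
\exp\left(-\int_0^t\frac{r^{\alpha/(1-\alpha)}}{(1-r)^{1/(1-\alpha)}}\,\dd r\right).
$$
For $\alpha=1/2$ this becomes $k(t)\propto(1-t)^{-5/2}e^{-1/(1-t)}$.

\bigskip

\textbf{Yaglom limits and moments of non-increasing self-similar Markov processes.} Let
$X(t):=\exp(-\xi_{\sigma(t)})$ for $t<I$ and $X(t):=0$ for $t\ge I$, where $\sigma$ is the inverse
of $s\mapsto\int_0^s\exp(-\xi_r)\dd r$. This is the self-similar Markov process of index $1$,
started at $1$, associated with $-\xi$ in \cite{Lamp72}. Other indices are obtained by taking
powers of $X$.

\begin{cor}\label{cor:ssMp}
Assume that $d=0$ or that $\Pi$ is infinite. Then $I$ belongs to the maximum domain of attraction
of the Gumbel law, and for every $a>0$
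$$
\EE[X(t)^a]\underset{t\uparrow t_*}\sim\frac{\Gamma(a+1)}{\EE[I^a]}\left(\frac t{\psi(t)}\right)^a\cE(t).
$$
Moreover, the law of $\psi(t)X(t)/t$ given $X(t)>0$ converges weakly, as $t\uparrow t_*$, to the
law whose $n$-th moment is $\phi(1)\cdots\phi(n)$ for all $n\ge1$.
\end{cor}

The limit law was introduced by Bertoin and Yor \cite{BY01}. The Gumbel attraction and the Yaglom
limit were proved in \cite{HR12} under \eqref{H} when $d=0$ and under \eqref{eq:HR} when $d>0$,
and the moment estimate in \cite{H21} under \eqref{H}. The only case left out by Corollary
\ref{cor:ssMp} is the Weibull case, which is completely treated in \cite[Theorem 1.5]{HR12}. The
Yaglom limit is thus identified for all non-increasing self-similar Markov processes absorbed at
$0$ in a finite, non-deterministic time.

\section{Preliminaries: the Laplace exponent in the right half-plane}\label{sec:prelim}

Let $z=x+iy$ with $x>0$. From $\cos(yv)\le1$ and $|\sin(yv)|\le|y|v$ we get
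\begin{equation}\label{eq:reim}
\re\phi(z)\ge\phi(x)>0,\qquad|\im\phi(z)|\le|y|\phi'(x).
\end{equation}
So $g$ extends holomorphically to $\{\re z>0\}$ as $g(z)=\log z-\log\phi(z)$, with principal
logarithms. By Fubini's theorem,
\begin{equation}\label{eq:ell}
\ell(z):=e^{-g(z)}=\frac{\phi(z)}z=d+\int_0^\infty e^{-zv}\big(q+\Pi(v,\infty)\big)\dd v,
\qquad\text{hence}\qquad|\ell(z)|\le\ell(x).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\emph{(i)}] On $(0,\infty)$ the function $g$ is concave and $0<g'(x)\le1/x$.
\item[\emph{(ii)}] For $j\ge1$ and $\re z>0$, $|g^{(j)}(z)|\lesssim(\re z)^{-j}$.
\item[\emph{(iii)}] $N(t)=\psi(t)^2g'(\psi(t))\le\psi(t)$, and $N(t)$ increases to $b$ as
$t\uparrow t_*$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (i) By \eqref{eq:ell}, $\ell$ is the Laplace transform of a positive measure which
charges $(0,\infty)$. So $\ell$ is log-convex and $\ell'<0$. Moreover
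$g'(x)=1/x-\phi'(x)/\phi(x)\le1/x$.

(ii) We have $|\phi'(z)|\le\phi'(x)\le\phi(x)/x$ and $|\phi(z)|\ge\phi(x)$, so $|g'(z)|\le2/x$.
Cauchy's estimates on the disc of center $z$ and radius $x/2$ give the other bounds.

(iii) Differentiating $g(\psi(t))=\ln t$ gives the identity, and also the second equality in
\eqref{eq:N}. Next,
$$
x^2g'(x)=\frac{\phi(x)-x\phi'(x)}{\ell(x)},\qquad
\phi(x)-x\phi'(x)=q+\int_0^\infty\big(1-(1+xv)e^{-xv}\big)\Pi(\dd v).
$$
The numerator is non-decreasing in $x$ and tends to $q+\Pi(0,\infty)$, by monotone convergence.
The denominator decreases to $d$. $\hfill\square$

\bigskip

Now fix $\lambda>0$ and define $\eps\in(0,1]$ and $\rho_j$ by \eqref{eq:rho}. The normalized phase
is
$$
F(w):=\frac1\eps\int_0^w\big(g(\lambda(1+u))-g(\lambda)\big)\dd u,\qquad\re w>-1 .
$$
It satisfies $F(0)=F'(0)=0$ and $F^{(j)}(0)=\rho_j$ for $j\ge2$. In particular $F''(0)=1$.

\begin{prop}\label{prop:key}
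For every subordinator and every $\lambda>0$:
\begin{enumerate}
\item[\emph{(i)}] $|F'(w)|\le1$ for all complex $w$ with $|w|\le1/3$;
\item[\emph{(ii)}] $\re F(iy)\le-\frac12\ln(1+y^2)$ for all $y\in\mathbb R$.
\end{enumerate}
\end{prop}

\textbf{Proof.} (i) Since $(-1)^{j-1}\phi^{(j)}(\lambda)\ge0$ for $j\ge1$, the Taylor series of
$\phi$ at $\lambda$ reads, for $|s|<1$,
$$
\frac{\phi(\lambda(1-s))}{\phi(\lambda)}=1-\sum_{j\ge1}p_js^j,\qquad
p_j:=\frac{\lambda^j|\phi^{(j)}(\lambda)|}{j!\,\phi(\lambda)} .
$$
Letting $s\uparrow1$ shows that $\sum_jp_j\le1$, and $1-p_1=\eps$. Dividing by $1-s$,
$$
\frac{\ell(\lambda(1-s))}{\ell(\lambda)}=1+\eta(s),\qquad
\eta(s):=\sum_{j\ge1}(1-p_1-\dots-p_j)s^j .
$$
All the coefficients of $\eta$ lie in $[0,\eps]$. Hence $|\eta(s)|\le\eps/2\le1/2$ for $|s|\le1/3$,
and on this disc
$$
\eps|F'(-s)|=|\log(1+\eta(s))|\le2|\eta(s)|\le\eps .
$$

(ii) Let $u\ge0$, $z=\lambda(1+iu)$ and $\vartheta:=\im g(z)=\arg z-\arg\phi(z)\in(-\pi,\pi)$. By
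\eqref{eq:reim},
$$
\im\big(z\overline{\phi(z)}\big)=\lambda u\re\phi(z)-\lambda\im\phi(z)
\ge\lambda u\big(\phi(\lambda)-\lambda\phi'(\lambda)\big)=\eps u\,\lambda\phi(\lambda).
$$
By \eqref{eq:ell},
$$
|z\phi(z)|=|z|^2|\ell(z)|\le|z|^2\ell(\lambda)=(1+u^2)\lambda\phi(\lambda).
$$
Taking the quotient, $\sin\vartheta\ge\eps u/(1+u^2)\ge0$. Therefore $\vartheta\in[0,\pi)$ and
$\vartheta\ge\sin\vartheta\ge\eps u/(1+u^2)$. For $y\ge0$ we deduce that
$$
\re F(iy)=-\frac1\eps\int_0^y\im g(\lambda(1+iu))\,\dd u\le-\int_0^y\frac{u\,\dd u}{1+u^2}
=-\frac12\ln(1+y^2).
$$
The case $y<0$ follows by conjugation. $\hfill\square$

\bigskip

The bound (ii) is optimal: for $\phi(z)=1+z$, one has $F(w)\to w-\log(1+w)$ as $\lambda\to\infty$.
From (i), Cauchy's estimates and Taylor's formula, we obtain for every $p\ge1$
\begin{equation}\label{eq:local}
|F^{(p)}(w)|\lesssim1\qquad\text{and}\qquad|F(w)-w^2/2|\lesssim|w|^3\qquad\text{for }|w|\le1/6 .
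\end{equation}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}\label{sec:proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:exp} with $J=1$ and $n\in\{0,1\}$, together
with Lemma \ref{lem:basic} (iii). To prove Theorem \ref{thm:exp}, we express the Mellin transform
of $I$ in terms of $g$ (Section \ref{sec:mellin}), invert it (Section \ref{sec:inv}), and expand
the resulting integral (Section \ref{sec:expand}).

\subsection{The Mellin transform}\label{sec:mellin}

For $\re z>0$, set
$$
R(z):=-\frac12\int_0^\infty\{u\}(1-\{u\})\,g''(z+u)\,\dd u .
$$
By Lemma \ref{lem:basic} (ii), $R$ is holomorphic and
\begin{equation}\label{eq:Rbound}
|R(z)|\lesssim1/\re z .
\end{equation}
Note that $\mathrm c_I=(2\pi m)^{-1/2}e^{-R(1)}$. Formula \eqref{eq:stirling} below is a form of
the Stirling formula of \cite{PS18,BS21,MS23}. We include its short proof.

\begin{lemma}\label{lem:stirling}
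For $\re z>0$,
\begin{equation}\label{eq:stirling}
\EE[I^z]=\sqrt{2\pi}\,m\,\mathrm c_I\exp\left(\int_1^zg(u)\,\dd u+\frac12g(z)+R(z)\right).
\end{equation}
Moreover, for every integer $K\ge2$,
\begin{equation}\label{eq:EM}
\Big|R(z)-\sum_{p=2}^K\frac{B_p}{p!}g^{(p-1)}(z)\Big|\lesssim(\re z)^{1-K}.
\end{equation}
\end{lemma}

\textbf{Proof.} Call $S(z)$ the argument of the exponential in \eqref{eq:stirling}. Two
integrations by parts give
$$
R(z)-R(z+1)=\int_z^{z+1}g(u)\,\dd u-\frac12\big(g(z)+g(z+1)\big),
$$
so that $S(z+1)-S(z)=g(z+1)$. By \eqref{eq:rec}, the function $D(x):=\ln\EE[I^x]-S(x)$ is then
$1$-periodic on $(0,\infty)$. Let $s\in[0,1]$. For integers $n\ge1$, the convexity of
$x\mapsto\ln\EE[I^x]$ and \eqref{eq:rec} yield
$$
sg(n)\le\ln\EE[I^{n+s}]-\ln\EE[I^n]\le sg(n+1).
$$
Since $g'(x)$ and $R(x)$ tend to $0$ at infinity, both this increment and $S(n+s)-S(n)$ are equal
to $sg(n)+o(1)$ as $n\to\infty$. So $D(n+s)-D(n)\to0$, and $D$ is constant by periodicity. Its
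value is $D(1)=\frac12\ln m-R(1)$. This proves \eqref{eq:stirling} for real $z$, and then for
$\re z>0$ by analytic continuation.

Let $B_K(\cdot)$ be the $K$-th Bernoulli polynomial. We have
$$
R(z)=\sum_{p=2}^K\frac{B_p}{p!}g^{(p-1)}(z)+\frac{(-1)^K}{K!}\int_0^\infty B_K(\{u\})\,g^{(K)}(z+u)\,\dd u .
$$
Indeed, for $K=2$ this comes from $-u(1-u)=B_2(u)-B_2$, and an integration by parts leads from $K$
to $K+1$, as in the Euler--Maclaurin formula. Lemma \ref{lem:basic} (ii) now gives \eqref{eq:EM}.
$\hfill\square$

\subsection{Inversion along the line through $\psi(t)$}\label{sec:inv}

Fix $t\in(x_\psi,t_*)$, and write from now on
$$
\lambda=\psi(t),\qquad N=N(t)=\eps\lambda,\qquad\delta=N^{-1/2}.
$$
Thus $g(\lambda)=\ln t$ and $1/\lambda=\eps\delta^2$. An integration by parts and the change of
variables $u=\psi(r)$ give
$$
\int_1^\lambda g(u)\,\dd u-\lambda\ln t=-g(1)-\int_1^\lambda ug'(u)\,\dd u
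=-\ln m-\int_m^t\frac{\psi(r)}r\,\dd r .
$$
Also $t(\psi'(t))^{1/2}/\psi(t)=(t/N)^{1/2}$. Hence, for $z=\lambda(1+w)$ with $\re w>-1$, formula
\eqref{eq:stirling} becomes
\begin{equation}\label{eq:centered}
t^{-z}\EE[I^z]=\sqrt{2\pi N}\,\cE(t)\exp\left(NF(w)+\frac\eps2F'(w)+R(z)\right).
\end{equation}
For $n\ge0$ and $y\in\mathbb R$, define, with $w=i\delta y$,
$$
h_n(y):=\frac{\prod_{p=0}^{n-1}(1+w+p/\lambda)}{1+w}
\exp\left(NF(w)+\frac\eps2F'(w)+R(\lambda(1+w))\right).
$$

\begin{prop}\label{prop:inv}
Assume that $N\ge n+1$. Then
\begin{equation}\label{eq:hbound}
|h_n(y)|\lesssim\left(1+\frac{y^2}N\right)^{-\frac12(N-n+\frac12)},\qquad y\in\mathbb R .
\end{equation}
Moreover $T$ is of class $\mathcal C^n$ on $(0,\infty)$, and
\begin{equation}\label{eq:inv}
\frac{(-1)^nT^{(n)}(t)}{(\lambda/t)^n\,\cE(t)}=\frac1{\sqrt{2\pi}}\int_{\mathbb R}h_n(y)\,\dd y .
\end{equation}
\end{prop}

\textbf{Proof.} Let $w=i\delta y$ and $z=\lambda(1+w)$. Since $\lambda\ge N\ge1$ and $|1+w|\ge1$,
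the rational factor of $h_n$ has modulus at most $n!\,|1+w|^{n-1}$, and $|R(z)|\lesssim1$. By
\eqref{eq:reim},
$$
|e^{\eps F'(w)}|=\frac{|z|\,\phi(\lambda)}{\lambda\,|\phi(z)|}\le|1+w| .
$$
By Proposition \ref{prop:key} (ii), $|e^{NF(w)}|\le|1+w|^{-N}$. As $|1+w|^2=1+y^2/N$, these bounds
give \eqref{eq:hbound}. In particular $h_0,\dots,h_n$ are integrable.

By \eqref{eq:centered}, this means that $z^{-1}\EE[I^z]\prod_{p=0}^{j-1}(z+p)$ is integrable on
the line $\re z=\lambda$, for $0\le j\le n$. Now $T$ is continuous and
$\int_0^\infty u^{z-1}T(u)\dd u=\EE[I^z]/z$. We may therefore apply the Mellin inversion formula
and differentiate it $n$ times in $u$, keeping $\lambda$ fixed. We obtain that $T$ is of class
$\mathcal C^n$ and
$$
(-1)^nT^{(n)}(u)=\frac1{2\pi i}\int_{\lambda+i\mathbb R}
\frac{\prod_{p=0}^{n-1}(z+p)}z\,u^{-z-n}\,\EE[I^z]\,\dd z,\qquad u>0 .
$$
Taking $u=t$, substituting $z=\lambda(1+i\delta y)$ and using \eqref{eq:centered}, we get
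\eqref{eq:inv}. $\hfill\square$

\subsection{Proof of Theorem \ref{thm:exp}}\label{sec:expand}

Fix $n\ge0$ and $J\ge1$, and assume that $N\ge n+1$. We expand $h_n(y)$ in powers of $\delta$, by
replacing $\delta$ with a complex variable $\zeta$ while $F$ and $\eps$ stay fixed.

\medskip

$\bullet$ \emph{An auxiliary function.} For $y\in\mathbb R$, put $s=iy$ and
$\tau_y:=\frac16(1+|y|)^{-3}$. For $|\zeta|\le\tau_y$, let
$$
G_y(\zeta):=\frac{\prod_{p=0}^{n-1}(1+\zeta s+p\eps\zeta^2)}{1+\zeta s}
\exp\left(\frac{F(\zeta s)}{\zeta^2}-\frac{s^2}2
+\sum_{p=1}^{J+1}\frac{B_p}{p!}\eps^p\zeta^{2p-2}F^{(p)}(\zeta s)\right).
$$
The singularity at $\zeta=0$ is removable. On this disc $|\zeta s|\le1/6$ and $|\zeta||s|^3\le1/6$,
so \eqref{eq:local} and $\eps\le1$ show that $G_y$ is holomorphic and $|G_y(\zeta)|\lesssim1$.

Insert the Taylor series of $F$ in $G_y$. One finds the right-hand side of \eqref{eq:Q}, except
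that the terms with $p\ge J+2$ are missing from the exponential. These terms are multiples of
$\zeta^{2J+2}$. So for $j<2J$ the $j$-th Taylor coefficient of $G_y$ is $Q_{n,j}(iy)$, and Cauchy's
estimates give
\begin{gather}
|Q_{n,j}(iy)|\lesssim\tau_y^{-j}\qquad\text{for }j<2J,\label{eq:Qbound}\\
\Big|G_y(\zeta)-\sum_{j<2J}Q_{n,j}(iy)\zeta^j\Big|\lesssim(|\zeta|/\tau_y)^{2J}
\qquad\text{for }|\zeta|\le\tau_y/2 .\label{eq:taylor}
\end{gather}
Integrating \eqref{eq:Qbound} against the Gaussian density, we get $|a_{n,j}(t)|\lesssim1$ for
$j<J$.

Set $P(y):=e^{-y^2/2}\sum_{j<2J}Q_{n,j}(iy)\delta^j$. The right-hand side of \eqref{eq:Q} is
invariant under $(\zeta,s)\mapsto(-\zeta,-s)$, so $Q_{n,j}$ is an odd polynomial when $j$ is odd.
Hence
$$
\frac1{\sqrt{2\pi}}\int_{\mathbb R}P(y)\,\dd y=\sum_{j<J}\frac{a_{n,j}(t)}{N^j}.
$$
In view of \eqref{eq:inv}, it remains to prove that
\begin{equation}\label{eq:goal}
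\int_{\mathbb R}|h_n(y)-P(y)|\,\dd y\lesssim\delta^{2J}.
\end{equation}

\medskip

$\bullet$ \emph{Small values of $N$.} Let $N_1:=2n+12J+4$. If $n+1\le N\le N_1$, then
$|h_n(y)|\lesssim(1+y^2/N_1)^{-3/4}$ by \eqref{eq:hbound}, and $\int|P|\lesssim1$ by
\eqref{eq:Qbound}. Since $\delta^{2J}\ge N_1^{-J}$, \eqref{eq:goal} holds.

\medskip

$\bullet$ \emph{Large values of $N$.} Let $N\ge N_1$. The exponent in \eqref{eq:hbound} is then at
most $-N/4$. Since $(1+y^2/N)^N$ is non-decreasing in $N$,
\begin{equation}\label{eq:far}
|h_n(y)|\lesssim(1+y^2/N_1)^{-N_1/4}\lesssim(1+|y|)^{-6J-2}.
\end{equation}

Suppose first that $\delta\le\tau_y/2$. For $p\ge2$, the definition of $F$ and
$1/\lambda=\eps\delta^2$ give
$$
g^{(p-1)}(\lambda(1+w))=\eps\lambda^{1-p}F^{(p)}(w)=\eps^p\delta^{2p-2}F^{(p)}(w).
$$
So, by \eqref{eq:EM} with $K=J+1$,
$$
h_n(y)=e^{-y^2/2}\,G_y(\delta)\,e^{\omega(y)},\qquad\text{where}\quad
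|\omega(y)|\lesssim\lambda^{-J}\le\delta^{2J}.
$$
With \eqref{eq:taylor}, this yields $|h_n(y)-P(y)|\lesssim e^{-y^2/2}(\delta/\tau_y)^{2J}$.

Suppose now that $\delta>\tau_y/2$. Then $(\delta/\tau_y)^j\lesssim(\delta/\tau_y)^{2J}$ for
$0\le j<2J$, so \eqref{eq:Qbound} and \eqref{eq:far} give
$$
|P(y)|\lesssim e^{-y^2/2}(\delta/\tau_y)^{2J},\qquad
|h_n(y)|\lesssim(1+|y|)^{-6J-2}(\delta/\tau_y)^{2J}.
$$

Since $\tau_y^{-2J}=6^{2J}(1+|y|)^{6J}$, in both cases $|h_n(y)-P(y)|\lesssim\delta^{2J}(1+|y|)^{-2}$.
This proves \eqref{eq:goal}, and the theorem. $\hfill\square$

\section{Bounded values of $N$: proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

We keep the notation $\lambda=\psi(t)$ and $N=N(t)$. Taking $w=0$ in \eqref{eq:centered},
\begin{equation}\label{eq:U}
U(t):=t^{-\lambda}\EE[I^\lambda]=\sqrt{2\pi N}\,\cE(t)\,e^{R(\lambda)}
=e^{R(\lambda)-R(1)}\left(\frac tm\right)^{1/2}\exp\left(-\int_m^t\frac{\psi(r)}r\,\dd r\right).
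\end{equation}

\textbf{Proof of (i).} Here $\phi(x)-dx\to bd\in(0,\infty)$, so $g(x)+\ln d\sim-b/x$ as
$x\to\infty$. Consider the non-negative variable $V:=\ln(t_*/I)$. By \eqref{eq:stirling} and
\eqref{eq:Rbound}, its Laplace transform satisfies
$$
\mathcal L(x):=\EE[e^{-xV}]=d^x\,\EE[I^x]\underset{x\to\infty}\propto
\exp\left(\int_1^x(g(u)+\ln d)\,\dd u\right).
$$
Hence $\mathcal L$ is regularly varying at infinity with index $-b$. By Karamata's Tauberian
theorem \cite[Theorem 1.7.1$'$]{BGT}, $\PP(V\le v)\sim\mathcal L(1/v)/\Gamma(b+1)$ as
$v\downarrow0$.

Take $v:=\ln(t_*/t)=-(g(\lambda)+\ln d)$, so that $\lambda v\to b$ as $t\uparrow t_*$. Since $I$
has no atom,
$$
T(t)=\PP(V\le v)\sim\frac{b^b\mathcal L(\lambda)}{\Gamma(b+1)}
=\frac{b^be^{-\lambda v}U(t)}{\Gamma(b+1)}\sim\frac{b^be^{-b}\sqrt{2\pi b}}{\Gamma(b+1)}\,\cE(t),
$$
where the last step uses \eqref{eq:U} and $N\to b$.

In \eqref{eq:k} we have $0\le\ln(y/t)\le v$. So $(1-dt)k(t)/T(t)$ lies between $q+\Pi(v,\infty)$
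and $q+\Pi(0,\infty)$, and it converges to $bd$. As $1-dt\sim v\sim b/\lambda$, we conclude that
$k(t)/T(t)\sim\lambda/t_*\sim\lambda/t$. $\hfill\square$

\bigskip

\textbf{Proof of (ii).} For $t\ge m$ we have $\lambda\ge1$, so $|R(\lambda)|+|R(1)|\lesssim1$. By
\eqref{eq:U}, we must show that $\sqrt{1+N}\,T(t)/U(t)$ lies between two positive absolute
constants. By Theorem \ref{thm:main}, there is an absolute constant $N_0\ge2$ such that
$T(t)/\cE(t)\in[1/2,2]$ when $N\ge N_0$. Together with \eqref{eq:U}, this settles that case.

Let now $N\le N_0$. Markov's inequality gives $T(t)\le U(t)$, so only the lower bound is needed.
Let $\tilde\PP$ be the probability with density $I^\lambda/\EE[I^\lambda]$ with respect to $\PP$,
and let $Y:=I/t$. Then
\begin{equation}\label{eq:tilt}
T(t)=U(t)\,\tilde\EE\big[Y^{-\lambda}\mathbf 1_{\{Y>1\}}\big].
\end{equation}
By \eqref{eq:rec}, for integers $n\ge1$,
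$$
\tilde\EE[Y^n]=e^{\Lambda_n},\qquad\text{where}\quad\Lambda_n:=u_1+\dots+u_n,\quad
u_j:=g(\lambda+j)-g(\lambda).
$$
By Lemma \ref{lem:basic}, the $u_j$ are positive and increasing, $u_{2j}\le2u_j$, and
$u_1\le g'(\lambda)=N/\lambda^2\le1$. It follows that $\Lambda_1\le1$, $\Lambda_n\to\infty$ and
$$
\Lambda_{2n}=\sum_{j=1}^n(u_{2j-1}+u_{2j})\le4\Lambda_n .
$$
Let $n$ be the smallest element of $\{1,2,4,8,\dots\}$ with $\Lambda_n\ge1$. Then $\Lambda_n\le4$
and $\Lambda_{2n}\le16$. By the Cauchy--Schwarz inequality,
$$
1\le e^{\Lambda_n}-1\le\tilde\EE\big[Y^n\mathbf 1_{\{Y>1\}}\big]\le e^8\,\tilde\PP(Y>1)^{1/2},
$$
so that $\tilde\PP(Y>1)\ge e^{-16}$. On the other hand,
$$
\tilde\EE[(Y-1)^2]=e^{u_1+u_2}-2e^{u_1}+1\le e^{3u_1}-1\le20u_1\le20N_0/\lambda^2 .
$$
With $A:=(40N_0e^{16})^{1/2}$, Chebyshev's inequality gives $\tilde\PP(Y>1+A/\lambda)\le e^{-16}/2$.
So the event $\{1<Y\le1+A/\lambda\}$ has $\tilde\PP$-probability at least $e^{-16}/2$. On this event
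$Y^{-\lambda}\ge e^{-A}$, and \eqref{eq:tilt} gives $T(t)\ge\frac12e^{-A-16}U(t)$. $\hfill\square$

\section{Application to self-similar Markov processes}\label{sec:ssMp}

We prove Corollary \ref{cor:ssMp}. Once \eqref{eq:hazard} is available, the argument follows
\cite{HR12} and \cite[Section 6]{H21}.

Assume that $b=\infty$, and let $\theta(t):=t/\psi(t)=1/\phi(\psi(t))$. This function is
non-increasing, and
$$
\theta'(t)=\frac1{\psi(t)}-\frac1{N(t)}\underset{t\uparrow t_*}\longrightarrow0 .
$$
If $t_*<\infty$, then also $\theta(t)\to0$, whence $\theta(t)=o(t_*-t)$. So in all cases, for fixed
$u\ge0$, we have $t+u\theta(t)<t_*$ for $t$ close enough to $t_*$, and
$\theta(t+v\theta(t))/\theta(t)\to1$ uniformly in $v\in[0,u]$. Since $k/T\sim1/\theta$ by
\eqref{eq:hazard},
\begin{equation}\label{eq:gumbel}
\frac{T(t+u\theta(t))}{T(t)}=\exp\left(-\int_t^{t+u\theta(t)}\frac{k(r)}{T(r)}\,\dd r\right)
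\underset{t\uparrow t_*}\longrightarrow e^{-u}.
\end{equation}
The rescaled residual lifetime of $I$ thus converges to the exponential law, which characterizes
the Gumbel domain of attraction \cite{BdH74}.

For $t$ close enough to $t_*$ and all $r\in[t,t_*)$, we have
$k(r)/T(r)\ge1/(2\theta(r))\ge1/(2\theta(t))$. For such $t$, the left-hand side of
\eqref{eq:gumbel} is at most $e^{-u/2}$ for all $u\ge0$ (it vanishes if $t+u\theta(t)\ge t_*$).

By the Markov property and self-similarity, $(I-t)^+$ has the law of $X(t)\tilde I$, where
$\tilde I$ is a copy of $I$ independent of $X$ \cite[Lemma 2.2]{HR12}. Also $\PP(X(t)>0)=T(t)$. By
dominated convergence, for every $a>0$,
$$
\EE\left[\Big(\frac{X(t)}{\theta(t)}\Big)^a\,\Big|\,X(t)>0\right]
=\frac a{\EE[I^a]}\int_0^\infty u^{a-1}\frac{T(t+u\theta(t))}{T(t)}\,\dd u
\underset{t\uparrow t_*}\longrightarrow\frac{\Gamma(a+1)}{\EE[I^a]} .
$$
As $T(t)\sim\cE(t)$, this is the announced estimate of $\EE[X(t)^a]$. For $a=n$ an integer, the
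limit equals $\phi(1)\cdots\phi(n)$ by \eqref{eq:rec}, and it is at most $\phi(1)^nn!$. These
moments therefore determine a unique law, and the weak convergence follows by the method of
moments. $\hfill\square$

\end{document}
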